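# Certified optimization over quantum measurements at the accelerated rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many tasks in quantum information require optimizing a function over all measurements with $L$ outcomes in dimension $d$. The gradient schemes of Luo and Shang address this problem without a convergence guarantee. For linear functions, a fixed-point iteration was recently shown to reach error $\varepsilon$ in $O(1/\varepsilon)$ steps, asymptotically for each fixed instance. We give an algorithm for every smooth convex function that uses $\tilde O(\sqrt{\tau/\varepsilon})$ gradients and $\tilde O(Ld^3\sqrt{\tau/\varepsilon})$ further arithmetic operations. It returns an exactly valid measurement and a certificate of its accuracy. The scale $\tau$ is an absolute constant for state discrimination and least-squares measurement tomography, and no condition on ranks, spectral gaps or strict complementarity is needed. The number of gradients is optimal for deterministic methods up to one logarithm. We also obtain a linearly convergent projection onto the measurement space, and with it a stationarity guarantee for nonconvex functions.

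## 1. Introduction

State discrimination, detector tomography and the design of Bell tests all lead to optimization over positive operator-valued measures (POVMs). Interior-point methods solve the convex instances to high accuracy, but their standard implementations solve a dense linear system in at least $d^2$ unknowns at every step. This motivates methods that only multiply and diagonalize $d\times d$ matrices. Their difficulty is that the POVM elements must be positive and sum to the identity at the same time, and no closed formula is known for the projection onto this set.

Luo and Shang [1] combined direct-gradient (DG) and accelerated projected gradient (APG) steps with Gilbert's algorithm and a scalar rescaling of each element. They support the method numerically, but it can stall at a suboptimal point, as we show in Sec. 2. For linear functions, Ru *et al.* [2] recently proved global convergence of the iteration of Ježek, Řeháček and Fiurášek [3]. Their general bound is $O(1/\varepsilon)$ iterations, asymptotically for each fixed instance, and it improves to $O(\log(1/\varepsilon))$ in the best case. Other recent approaches include gradient descent on the Stiefel manifold [4], an entropic dual iteration with a local convergence proof [5], and Dykstra's projection followed by a normalization [6].

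General first-order methods for linearly constrained convex programs need $O(1/\varepsilon)$ steps [7], and this cannot be improved without further structure [8]. Augmented Lagrangian methods are faster when the dual function grows quadratically [9]. For semidefinite programs, such growth is usually derived from strict complementarity, with constants that depend on the instance [10].

In this work we show that, over the measurement space, dual quadratic growth always holds, with the constant $3$ in a suitable metric. This has three consequences.

1. Every smooth convex function can be minimized at the rate $\tilde O(\varepsilon^{-1/2})$, with a nonasymptotic bound that includes the full cost of enforcing the constraints (Theorem 1). For state discrimination, relative error $\eta$ costs $\tilde O(Ld^3/\sqrt\eta)$ operations on every ensemble (Corollary 1). This improves the general bound of Ref. [2] quadratically and removes its dependence on the instance.
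2. The projection onto the measurement space can be computed at a global linear rate that is independent of the dimension and of the rank of the solution (Theorem 2).
3. Smooth nonconvex functions can be brought to approximate stationarity with only a logarithmic overhead for the constraints (Theorem 3).

To our knowledge, the growth inequality, the normalization of Lemma 2 and the resulting complexity bounds are new. Relatives of the growth inequality are the automatic nondegeneracy of the nearest correlation matrix problem [11] and Tyson's estimates of the nonoptimality of a measurement [12]. We borrow the augmented Lagrangian framework [9], the use of regularization to obtain small residuals [13], the separate counting of gradients and inner steps [14], and the inner solvers cited below.

Section 2 presents the algorithms and their analysis. Section 3 applies them to convex and nonconvex functions, and Sec. 4 summarizes.

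## 2. Function optimization

Let $\mathbb H$ be the space of Hermitian $d\times d$ matrices, and let $L\ge2$. For $X=(X_1,\dots,X_L)\in\mathbb H^L$ put $S(X)=\sum_lX_l$ and $\langle X,X'\rangle=\sum_l\operatorname{tr}(X_lX_l')$. We write $X\ge0$ if every $X_l\ge0$. The problem is

$$
\mathcal F^\star=\min_{\Pi\in\Omega}\mathcal F(\Pi),\qquad \Omega=\{\Pi\ge0:\ S(\Pi)=\mathbb I\}. \tag{1}
$$

The gradient of $\mathcal F$ is $G=(G_1,\dots,G_L)$, and $U=(\mathbb I/L,\dots,\mathbb I/L)$ is the uniform POVM. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_2$, and $\operatorname{Re}K=(K+K^\dagger)/2$. A *matrix operation* is a sum, product, inversion, entrywise rescaling or diagonalization of $d\times d$ matrices. We work in exact arithmetic and charge $O(d^3)$ for each.

Scalar rescaling does not suffice to solve Eq. (1). Take $d=L=2$ and $\mathcal F=-\operatorname{tr}(C\Pi_1)$ with $C=\operatorname{diag}(2,1)$, and start from $\Pi_1=C/2$. In both schemes of Ref. [1], the gradient step gives a positive multiple of $C$. Its normalization is already a state, and the best feasible rescaling is again $C/2$. The value therefore stays at $-5/2$, whereas $\mathcal F^\star=-3$.

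### 2.1. Main result

For $\sigma>0$ with eigenvalues $\sigma_i$, define in its eigenbasis the map

$$J_\sigma(D)_{ij}=\frac{2\sigma_i\sigma_j}{\sigma_i+\sigma_j}D_{ij}.$$

We use three Euclidean norms on $\mathbb H$:

$$
\|D\|_\sigma^2=\operatorname{tr}[DJ_\sigma(D)],\qquad \|Y\|_{\sigma,*}=\|\sigma^{-1/2}Y\|_2,\qquad |D|_\sigma=\|\sigma^{1/4}D\sigma^{1/4}\|_2 . \tag{2}
$$

They extend to tuples, as does $\|\cdot\|_2$, by summing squares. The first is the quantum Fisher norm [15] of $\sigma^{1/2}D\sigma^{1/2}$ at $\sigma$, and the second is its dual. Hence $\sigma\ge B$ implies $\|\cdot\|_{\sigma,*}\le\|\cdot\|_{B,*}$ and $\|\cdot\|_B\le\|\cdot\|_\sigma$.

Comparing the harmonic, geometric and arithmetic means gives

$$
\|D\|_\sigma^2\le|D|_\sigma^2\le\operatorname{tr}(\sigma D^2). \tag{3}
$$

Every POVM obeys $\sum_l(\Pi_l-\mathbb I/L)^2\le\sum_l\Pi_l^2\le\mathbb I$, so

$$
|\Pi|_\sigma^2\le\operatorname{tr}\sigma,\qquad|\Pi-U|_\sigma^2\le\operatorname{tr}\sigma . \tag{4}
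$$

An entrywise calculation shows that $K=\sigma^{-1}J_\sigma(D)$ satisfies

$$
\operatorname{Re}K=D,\qquad\|\sigma^{1/2}K\|_2=\|D\|_\sigma . \tag{5}
$$

Let $\mathcal F$ be convex and differentiable on $\mathbb H^L$, and put

$$\mathcal D(X',X)=\mathcal F(X')-\mathcal F(X)-\langle G(X),X'-X\rangle .$$

We assume that a matrix $B>0$ is given such that

$$
\mathcal D(X',X)\le\tfrac12\|X'-X\|_B^2\quad\text{for all }X,X'\in\mathbb H^L, \tag{A1}
$$

$$
-B\le G_l(\Pi)\le B\quad\text{for all }\Pi\in\Omega\text{ and all }l. \tag{A2}
$$

Every convex function with a Lipschitz gradient satisfies these conditions with a multiple of $\mathbb I$.

Both conditions persist when $B$ increases. After replacing $B$ by $B^\sharp=B+(\operatorname{tr}B/d)\,\mathbb I$, which doubles its trace, we may assume that

$$B\ge\frac{\tau}{2d}\,\mathbb I,\qquad \tau=\operatorname{tr}B.$$

We call such a matrix $B$ *admissible*.

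**Theorem 1.** *Let $B$ be admissible, $0<\varepsilon\le\tau$ and $\Lambda=\ln(2Ld\tau/\varepsilon)$. Algorithm 1 returns a POVM $\Pi$ and a number $b$ with*

$$b\le\mathcal F^\star\le\mathcal F(\Pi)\le b+\varepsilon .$$

*Its expected cost is $O(\Lambda\sqrt{\tau/\varepsilon})$ gradient evaluations and $O(L\Lambda^2\sqrt{\tau/\varepsilon})$ matrix operations, with absolute constants. A deterministic version obeys the same bound on gradients, with an extra factor $\sqrt L$ in the matrix operations.*

Randomness affects only the running time, and the output always satisfies the stated inequalities.

### 2.2. Growth inequality and normalization

Convexity and (A1) imply the standard inequalities [16, Theorem 2.1.5]

$$
\|G(X')-G(X)\|_{B,*}^2\le2\mathcal D(X',X)\le\|X'-X\|_B^2 . \tag{6}
$$

Fix a minimizer $\Pi^\star$. Since $U$ is strictly feasible, there is a Hermitian Lagrange multiplier $Y^\star$ with

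$$
G_l(\Pi^\star)\ge Y^\star,\qquad[G_l(\Pi^\star)-Y^\star]\Pi_l^\star=0 . \tag{7}
$$

Summing over $l$ gives $Y^\star=\sum_lG_l(\Pi^\star)\Pi_l^\star$. By convexity,

$$
\mathcal F(X)\ge\mathcal F^\star+\operatorname{tr}[Y^\star(S(X)-\mathbb I)]\qquad\text{for all }X\ge0. \tag{8}
$$

A *certificate* is a pair $(X^\circ,Y)\in\mathbb H^L\times\mathbb H$ such that $Z_l:=G_l(X^\circ)-Y\ge0$ for all $l$. Its *bound* and its *gap* are

$$
b=\mathcal F(X^\circ)-\langle G(X^\circ),X^\circ\rangle+\operatorname{tr}Y,\qquad g=\mathcal F^\star-b . \tag{9}
$$

Expanding the definitions gives

$$
\psi(X):=\mathcal F(X)-\operatorname{tr}[Y(S(X)-\mathbb I)]-b=\mathcal D(X,X^\circ)+\langle Z,X\rangle . \tag{10}
$$

Both terms on the right are nonnegative for $X\ge0$. On $\Omega$ we have $\psi=\mathcal F-b$, so $g=\psi(\Pi^\star)\ge0$.

A *weight* for the certificate is a matrix $\sigma$ with $\sigma\ge B$ and $\sigma\ge Z_l$ for all $l$.

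**Lemma 1 (growth).** *Assume (A1). For every certificate, every weight and every $\Pi\in\Omega$,*

$$
\Big\|\sigma^{-1/2}\sum_l[G_l(\Pi)-Y]\Pi_l\Big\|_2^2\le3\psi(\Pi). \tag{11}
$$

*In particular,*

$$
\|Y-Y^\star\|_{\sigma,*}^2\le3g . \tag{12}
$$

*Proof.* The block column with entries $\Pi_l^{1/2}$ is an isometry. Therefore $\|\sum_lA_l\Pi_l^{1/2}\|_2^2\le\sum_l\|A_l\|_2^2$ for arbitrary matrices $A_l$.

Write $G_l(\Pi)-Y=Z_l+H_l$ with $H=G(\Pi)-G(X^\circ)$. From $0\le Z_l\le\sigma$ we get $Z_l\sigma^{-1}Z_l\le Z_l$. The choice $A_l=\sigma^{-1/2}Z_l\Pi_l^{1/2}$ then gives

$$\Big\|\sigma^{-1/2}\sum_lZ_l\Pi_l\Big\|_2^2\le\langle Z,\Pi\rangle .$$

The choice $A_l=\sigma^{-1/2}H_l\Pi_l^{1/2}$, together with Eq. (6), gives

$$\Big\|\sigma^{-1/2}\sum_lH_l\Pi_l\Big\|_2^2\le\|H\|_{B,*}^2\le2\mathcal D(\Pi,X^\circ).$$

Equation (11) follows from the triangle inequality, Eq. (10) and $(\sqrt x+\sqrt{2y})^2\le3(x+y)$. Taking $\Pi=\Pi^\star$ gives Eq. (12). ∎

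Next we turn a positive tuple $X$ into a POVM. Put $K=\sigma^{-1}J_\sigma(S(X)-\mathbb I)$ and $T=\mathbb I+K/2$, and define

$$
\mathcal N_\sigma(X)_l=T^{-1}\Big(X_l+\frac{KK^\dagger}{4L}\Big)(T^{-1})^\dagger . \tag{13}
$$

This replaces the familiar conjugation by $S(X)^{-1/2}$ [3,6] with a map adapted to $\sigma$. Its cost in the objective is quadratic in the violation of the constraint.

**Lemma 2 (normalization).** *For $X\ge0$ and $\sigma>0$, the tuple $\Pi=\mathcal N_\sigma(X)$ is a POVM, and*

$$
X_l-\Pi_l=\operatorname{Re}(K\Pi_l)+\tfrac14K(\Pi_l-\mathbb I/L)K^\dagger . \tag{14}
$$

*If (A1) and (A2) hold and $\sigma$ is a weight, then*

$$\mathcal F(\Pi)-b\le2\psi(X)+4\|S(X)-\mathbb I\|_\sigma^2 .$$

*Proof.* By Eq. (5), $\operatorname{Re}T=(\mathbb I+S(X))/2>0$, so $T$ is invertible. Also $TT^\dagger=S(X)+KK^\dagger/4$, so $\Pi\in\Omega$. Expanding $X_l=T\Pi_lT^\dagger-KK^\dagger/(4L)$ gives Eq. (14).

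Let $s=\|S(X)-\mathbb I\|_\sigma=\|\sigma^{1/2}K\|_2$. Convexity of $\psi$ gives

$$\psi(X)\ge\psi(\Pi)+\sum_l\operatorname{tr}\big([G_l(\Pi)-Y](X_l-\Pi_l)\big).$$

Insert Eq. (14). By Cauchy–Schwarz and Eq. (11), its first term contributes at least $-s\sqrt{3\psi(\Pi)}$. In its second term $Y$ cancels, because $\sum_l(\Pi_l-\mathbb I/L)=0$. By (A2), what remains is at least

$$-\tfrac14\sum_l\operatorname{tr}[BK(\Pi_l+\mathbb I/L)K^\dagger]=-\tfrac12\operatorname{tr}(BKK^\dagger)\ge-\tfrac12s^2 .$$

Hence

$$\psi(\Pi)\le\psi(X)+s\sqrt{3\psi(\Pi)}+\tfrac12s^2\le\psi(X)+\tfrac12\psi(\Pi)+2s^2,$$

which is the claim. ∎

Every certificate has a computable weight of small trace.

**Lemma 3 (weight).** *Let $\Delta=G(X^\circ)-G(U)$. Then*

$$
\sigma=\tfrac52B+\tfrac12\sum_l\Delta_lB^{-1}\Delta_l-Y \tag{15}
$$

*is a weight, and $\operatorname{tr}\sigma\le5\tau+3g$.*

*Proof.* Expanding $(B-\Delta_l)B^{-1}(B-\Delta_l)\ge0$ gives $2\Delta_l\le B+\Delta_lB^{-1}\Delta_l$. Since $G_l(X^\circ)\le B+\Delta_l$ by (A2), we get $\sigma\ge B+Z_l$. So $\sigma$ is a weight.

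Put $h=\mathcal D(\Pi^\star,X^\circ)\le g$. Apply Eq. (6) to the pairs $(\Pi^\star,X^\circ)$ and $(\Pi^\star,U)$, and use Eqs. (3) and (4). This gives $\|\Delta\|_{B,*}\le\sqrt{2h}+\sqrt\tau$, so the middle term of Eq. (15) has trace at most $2g+\tau$. The same estimates and (A2) give

$$-\operatorname{tr}Y=\langle Z,\Pi^\star\rangle-\langle G(X^\circ),\Pi^\star\rangle\le(g-h)+\tau+\sqrt{2h\tau}\le g+\tfrac32\tau .$$

Adding the three traces completes the proof. ∎

### 2.3. The certified APG algorithm

Each stage starts from a certificate, a weight $\sigma$ of trace $t$, and a number $0<\mu\le1$. It approximately minimizes

$$
\Phi(X)=\mathcal F(X)-\operatorname{tr}[Y(S(X)-\mathbb I)]+2\|S(X)-\mathbb I\|_\sigma^2+\frac\mu2|X|_\sigma^2 \tag{16}
$$

subject only to $X\ge0$. With $Y^+=Y-4J_\sigma(S(X)-\mathbb I)$, the gradient is

$$\nabla_l\Phi(X)=G_l(X)-Y^++\mu\sigma^{1/2}X_l\sigma^{1/2}.$$

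A tuple $X\ge0$ is *accepted* if it passes the test

$$
\nabla_l\Phi(X)\ge-\mu\sigma\ \text{ for all }l,\qquad\langle\nabla\Phi(X),X\rangle\le\mu t . \tag{17}
$$

The multiplier is then updated to

$$
Y'=Y^+-\mu\sigma^{1/2}(S(X)+\mathbb I)\sigma^{1/2}. \tag{18}
$$

> **Algorithm 1: certified APG**
>
> **Input:** $\mathcal F$, an admissible $B$, and $\varepsilon$. Set $(X^\circ,Y)=(U,-B)$ and $\gamma=2\tau$.
>
> 1. Compute $\sigma$ from Eq. (15). Set $t=\operatorname{tr}\sigma$ and $\mu=\gamma/(32t)$.
> 2. Find an accepted $X$ by the procedure in Lemma 5.
> 3. If $3\gamma\le\varepsilon$, return $\Pi=\mathcal N_\sigma(X)$, the certificate $(X^\circ,Y)$ and its bound $b$.
> 4. Replace $(X^\circ,Y,\gamma)$ by $(X,Y',\gamma/2)$ and go to step 1.

**Lemma 4 (contraction).** *If $X$ is accepted, then $(X,Y')$ is a certificate with gap $g'\le\frac38g+4\mu t$. Moreover, $\mathcal F(\mathcal N_\sigma(X))-b\le2g+5\mu t$.*

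*Proof.* Write $S=S(X)$ and $s=\|S-\mathbb I\|_\sigma$. The pair is a certificate because

$$G_l(X)-Y'=[\nabla_l\Phi(X)+\mu\sigma]+\mu\sigma^{1/2}(S-X_l)\sigma^{1/2}\ge0 .$$

The second condition in Eq. (17) gives $\langle G(X),X\rangle\le\mu t+\operatorname{tr}(Y^+S)$. The new bound therefore satisfies

$$b'\ge\mathcal F(X)-\operatorname{tr}[(Y^++\mu\sigma)(S-\mathbb I)]-3\mu t .$$

Combining this with Eq. (8), we obtain

$$
\begin{aligned}
g'&\le\operatorname{tr}[(Y-Y^\star+\mu\sigma)(S-\mathbb I)]-4s^2+3\mu t\\
&\le\tfrac1{16}\|Y-Y^\star+\mu\sigma\|_{\sigma,*}^2+3\mu t\\
&\le\tfrac1{16}(6g+2\mu^2t)+3\mu t\ \le\ \tfrac38g+4\mu t .
\end{aligned}
$$

The last line uses Eq. (12) and $\|\sigma\|_{\sigma,*}^2=t$.

For the final claim, convexity and Eqs. (4) and (17) give

$$\Phi(X)\le\Phi(\Pi^\star)+\langle\nabla\Phi(X),X-\Pi^\star\rangle\le\mathcal F^\star+\tfrac52\mu t .$$

Lemma 2 gives $\mathcal F(\mathcal N_\sigma(X))-b\le2(\Phi(X)-b)$, and the claim follows. ∎

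By (A2), the initial pair $(U,-B)$ is a certificate with $b\ge\mathcal F(U)-2\tau$. Thus initially $g\le2\tau$, and also $\mathcal F(U)-\mathcal F^\star\le2\tau$. Induction with Lemmas 3 and 4 shows that at every stage

$$
g\le\gamma,\qquad\tau\le t\le11\tau,\qquad\frac{\gamma}{352\tau}\le\mu\le\frac1{16},\qquad\gamma>\frac\varepsilon6 . \tag{19}
$$

**Lemma 5 (cost of a stage).** *In each stage, an accepted $X$ can be found with an expected $O(\Lambda/\sqrt\mu)$ gradient evaluations and $O(L\Lambda^2/\sqrt\mu)$ matrix operations. It can be found deterministically with an extra factor $\sqrt L$ in the matrix operations.*

*Proof.* All smoothness and strong convexity constants in this proof refer to $|\cdot|_\sigma$, whose dual norm is $\|\sigma^{-1/4}(\cdot)\sigma^{-1/4}\|_2$. Let $\hat X$ minimize $\Phi$ on $X\ge0$, and put $e(X)=\Phi(X)-\Phi(\hat X)$.

*First, every $X\ge0$ with $e(X)\le e_0:=10^{-4}\mu^3t/(L^2d)$ is accepted.* The function $\Phi$ is $\mu$-strongly convex, so

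$$r:=|X-\hat X|_\sigma\le\sqrt{2e_0/\mu}\le0.015\,\frac{\mu\sqrt t}{L\sqrt d}.$$

By (A1) and Eq. (3), the gradient of $\Phi$ has Lipschitz constant at most $1+4L+\mu\le5L$. Optimality gives $\nabla_l\Phi(\hat X)\ge0$ and $\langle\nabla\Phi(\hat X),\hat X\rangle=0$. Since $\sigma\ge B\ge t\,\mathbb I/(22d)$,

$$\nabla_l\Phi(X)\ge-5Lr\,\sigma^{1/2}\ge-5Lr\sqrt{22d/t}\;\sigma\ge-\mu\sigma .$$

By Eq. (10), $\frac\mu2|\hat X|_\sigma^2\le\Phi(\hat X)-b\le\Phi(\Pi^\star)-b\le\gamma+\mu t/2$. Hence $|\hat X|_\sigma^2\le65t$ and $|X|_\sigma\le9\sqrt t$. It follows that

$$
\begin{aligned}
\langle\nabla\Phi(X),X\rangle&=\langle\nabla\Phi(X)-\nabla\Phi(\hat X),X\rangle+\langle\nabla\Phi(\hat X),X-\hat X\rangle\\
&\le45Lr\sqrt t+e_0\le\mu t .
\end{aligned}
$$

*Second, APG reaches this accuracy.* The function $\mathcal F_\mu=\mathcal F+\frac\mu2|\cdot|_\sigma^2$ is $\mu$-strongly convex and has a $2$-Lipschitz gradient. Start from $X^0=E^0=U$, for which $e(U)\le\mathcal F(U)-b+\mu t/2\le5t$.

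At step $k$, put $E=E^{k-1}$. Let $X^k\ge0$ minimize, up to an additive error $\zeta$, the quadratic

$$Q_k(X)=\mathcal F_\mu(E)+\langle\nabla\mathcal F_\mu(E),X-E\rangle+|X-E|_\sigma^2+(\Phi-\mathcal F_\mu)(X).$$

Then set

$$E^k=X^k+\frac{1-\sqrt{\mu/2}}{1+\sqrt{\mu/2}}\,(X^k-X^{k-1}).$$

The theorem on inexact accelerated proximal gradient descent [17, Proposition 4], with exact gradients and constant proximal error $\zeta$, gives

$$
\sqrt{e(X^k)}\le\big(1-\sqrt{\mu/2}\big)^{k/2}\sqrt{2e(U)}+k\sqrt{8\zeta/\mu}+\sqrt{k\zeta}. \tag{20}
$$

Choose $N=O(\Lambda/\sqrt\mu)$ so that the first term is at most $\sqrt{e_0}/2$ at $k=N$, and take $\zeta=\mu e_0/(64N^2)$. Then $e(X^N)\le e_0$ and $\ln(t/\zeta)=O(\Lambda)$. Also $e(X^k)=O(t)$ for all $k\le N$.

*Third, each $Q_k$ can be minimized without further gradients of $\mathcal F$.* We have $\Phi\le Q_k\le\Phi+|\cdot-E|_\sigma^2$. The suboptimality of the starting point $X^{k-1}$ is therefore at most $e(X^{k-1})+|X^{k-1}-E|_\sigma^2$. This is $O(t/\mu)$, by strong convexity of $\Phi$ and the bound $e=O(t)$ on earlier iterates.

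The quadratic $Q_k$ is $2$-strongly convex, and its gradient in any single block is $6$-Lipschitz. Choose $l$ uniformly at random and update

$$
X_l\leftarrow\sigma^{-1/4}\Big[\sigma^{1/4}X_l\sigma^{1/4}-\tfrac16\sigma^{-1/4}\nabla_lQ_k(X)\,\sigma^{-1/4}\Big]_+\sigma^{-1/4}, \tag{21}
$$

where $[\cdot]_+$ is the positive part. If $S(X)$ is stored, this takes $O(1)$ matrix operations.

We follow the usual analysis of block coordinate descent [18]. The expected value of $Q_k$ after the update is at most

$$\Big(1-\frac1L\Big)Q_k(X)+\frac1L\min_{X'\ge0}\Big\{Q_k(X)+\langle\nabla Q_k(X),X'-X\rangle+3|X'-X|_\sigma^2\Big\}.$$

Take $X'$ one third of the way from $X$ to the constrained minimizer of $Q_k$. By strong convexity, the braces are then at most $Q_k(X)-\frac13[Q_k(X)-\min Q_k]$. So each update multiplies the expected suboptimality by at most $1-1/(3L)$.

By Markov's inequality, $O(L\Lambda)$ updates reach accuracy $\zeta$ with probability at least $1-1/(2N)$, given that the earlier steps succeeded. All $N$ steps thus succeed with probability at least $1/2$. We check Eq. (17) and repeat the stage if it fails, which takes at most two attempts on average.

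For the deterministic version, apply the accelerated projected gradient method to $Q_k$ on $X\ge0$, with the exact cone projection used in Eq. (21). The condition number of $Q_k$ is at most $1+2L$, so $O(\sqrt L\,\Lambda)$ steps suffice [16]. Each uses $O(L)$ matrix operations. ∎

*Proof of Theorem 1.* At the last stage, Lemma 4 gives $\mathcal F(\Pi)-b\le2\gamma+5\gamma/32\le\varepsilon$. By Eq. (19), $\mu^{-1/2}=O(\sqrt{\tau/\gamma})$ at every stage. Since $\gamma$ halves and stays above $\varepsilon/6$, these quantities sum to $O(\sqrt{\tau/\varepsilon})$. Lemma 5 now gives the stated costs. ∎

The exponent $1/2$ cannot be lowered.

**Proposition 1.** *There is an absolute constant $c>0$ with the following property. For every $k\ge1$ there are a dimension $d=O(k)$ and a matrix $B$ such that, for $L=2$, every deterministic method using $k$ evaluations of $(\mathcal F,G)$ has error at least $c\tau/k^2$ on some convex $\mathcal F$ for which $B$ is admissible.*

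*Proof.* We use two classical facts.

First, the mean operator norm on the Frobenius unit sphere of $\mathbb H$ is of order $d^{-1/2}$. The Dvoretzky–Milman theorem [19] therefore gives a subspace $\mathcal E\subset\mathbb H$ of dimension at least $c_1d$ on which $\|H\|\le\kappa\|H\|_2/\sqrt d$. Here $c_1>0$ and $\kappa\ge1$ are absolute constants.

Second, consider a Euclidean space of dimension at least $2k+3$ and a radius $a>0$. Every deterministic method with $k$ first-order queries has error at least $c_2a^2/k^2$ on some convex quadratic $\varphi$ with a $1$-Lipschitz gradient and a minimizer $x^\star$ of norm at most $a$ [20].

Choose $d=O(k)$ with $\dim\mathcal E\ge2k+3$, and take $a=\sqrt d/(2\kappa)$. Let $P$ be the orthogonal projection onto $\mathcal E$, and set $\mathcal F(X)=\varphi(P(X_1-\mathbb I/2))$. Any method for $\mathcal F$ is then a method for $\varphi$. The two minima agree, since $(\mathbb I/2+x^\star,\mathbb I/2-x^\star)\in\Omega$.

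On $\Omega$, the gradient $G_1$ lies in $\mathcal E$ and has Frobenius norm at most $\sqrt d/2+a\le\sqrt d$. Hence $\|G_1\|\le\kappa$, and $B=\kappa\mathbb I$ is admissible with $\tau=\kappa d$. The error is at least $c_2\tau/(4\kappa^3k^2)$. ∎

### 2.4. Projection onto the measurement space

For the Frobenius projection, Lemma 1 yields linear convergence. We use the dual formulation of semidefinite least squares [21].

**Theorem 2.** *Let $C\in\mathbb H^L$, $R=1+\|\sum_lC_l^2\|^{1/2}$ and $0<\delta\le1$. Let $\Pi^\star$ be the Frobenius projection of $C$ onto $\Omega$. With an expected $O\big(L\sqrt R\,\ln(2LdR/\delta)\big)$ matrix operations, one can find $\Pi\in\Omega$ such that*

$$\|\Pi-\Pi^\star\|_2^2\le\|\Pi-C\|_2^2-\|\Pi^\star-C\|_2^2\le\delta^2 .$$

For example, $R\le3$ whenever $C$ lies within Frobenius distance $1$ of a POVM.

*Proof.* The first inequality holds for the projection onto any closed convex set. For the second, take $\mathcal F(X)=\frac12\|X-C\|_2^2$, which satisfies (A1) with $B=\mathbb I$. The multiplier $Y^\star=\sum_l(\Pi_l^\star-C_l)\Pi_l^\star$ has $\|Y^\star\|\le R$, by the Cauchy–Schwarz inequality for block rows and columns.

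Any $Y$ with $\|Y\|\le R$ forms a certificate with $X_l^\circ=[C_l+Y]_+$. Indeed, $Z_l=[-C_l-Y]_+$ lies between $0$ and $2R\,\mathbb I$. The gap is the convex function

$$g(Y)=\mathcal F^\star-\tfrac12\|C\|_2^2+\tfrac12\sum_l\|[C_l+Y]_+\|_2^2-\operatorname{tr}Y .$$

Equation (7) gives $[C_l+Y^\star]_+=\Pi_l^\star$, so $g(Y^\star)=0$. Also $g(0)\le\mathcal F^\star\le dR^2/2$. Lemma 1 with $\sigma=2R\,\mathbb I$ gives

$$
\|Y-Y^\star\|_2^2\le6R\,g(Y). \tag{22}
$$

Start from $Y_0=0$. In round $j$, approximately solve

$$
\min_{\|Y\|\le R}\ g(Y)+\frac{\|Y-Y_j\|_2^2}{24R}. \tag{23}
$$

This objective equals $g(Y_j)$ at $Y_j$. By Eq. (22), it is at most $g(Y_j)/4$ at $Y^\star$.

We solve Eq. (23) with the Katyusha method [22, Theorem 2.1]. It applies to an average of $n$ convex functions with $\beta$-Lipschitz gradients, plus an $\alpha$-strongly convex term. It reduces the expected suboptimality by any fixed factor with $O(n+\sqrt{n\beta/\alpha})$ component gradients and proximal steps.

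Here the components are $\frac L2\|[C_l+Y]_+\|_2^2$, so $n=\beta=L$ and $\alpha=1/(12R)$. A proximal step clips eigenvalues to $[-R,R]$. A reduction by the factor $4$ thus costs $O(L\sqrt R)$ matrix operations and gives $\mathbb E[g(Y_{j+1})\mid Y_j]\le g(Y_j)/2$.

After each round, form $\Pi=\mathcal N_{\mathbb I}(X^\circ)$ and stop if $\mathcal F(\Pi)-b\le\delta^2/2$. This test implies the claim, so it remains to bound the number of rounds.

By Eq. (10), $\|X^\circ-\Pi^\star\|_2^2\le2g$. Hence $u:=\|S(X^\circ)-\mathbb I\|_2\le\sqrt{2Lg}$. Equation (14), with $K=S(X^\circ)-\mathbb I$, gives $\|X^\circ-\Pi\|_2\le u+u^2/4$. Since $\|\Pi-C\|_2\le R\sqrt d$, convexity yields

$$\mathcal F(\Pi)-b\le g+R\sqrt d\,\big(\sqrt{2g}+\sqrt{2Lg}+Lg/2\big).$$

The test therefore passes once $g\le\delta^4/(100LdR^2)$. As $\mathbb E\,g(Y_j)\le2^{-j}dR^2$, Markov's inequality bounds the expected number of rounds by $O(\ln(2LdR/\delta))$. ∎

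## 3. Applications

### 3.1. Convex functions

#### 3.1.1. State discrimination

For states $\rho_l$ with prior probabilities $q_l$, put $C_l=q_l\rho_l$. The optimal success probability is $P^\star=\max_{\Pi\in\Omega}\langle C,\Pi\rangle$.

**Corollary 1.** *For every ensemble and every $0<\eta<1$, one can find a POVM $\Pi$ and a matrix $W$, with $W\ge C_l$ for all $l$, such that*

$$(1-\eta)\operatorname{tr}W\le\langle C,\Pi\rangle\le P^\star\le\operatorname{tr}W .$$

*The expected number of arithmetic operations is*

$$O\big(Ld^3(\eta^{-1/2}+\ln L)\ln^2(2Ld/\eta)\big).$$

*Proof.* Take $\mathcal F(X)=-\langle C,X\rangle$. A certificate amounts to a matrix $W=-Y$ that dominates every $C_l$, and its bound is $-\operatorname{tr}W$. For any such $W$, the matrix $W^\sharp$ is admissible.

Start from $W_0=\sum_lC_l$, for which $\operatorname{tr}W_0=1\le LP^\star$. Theorem 1 with $B=W_j^\sharp$ and $\varepsilon=\operatorname{tr}W_j/4$ returns $W_{j+1}$ with

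$$\operatorname{tr}W_{j+1}\le P^\star+\tfrac14\operatorname{tr}W_j .$$

After $j=\lceil\log_4L\rceil$ runs, $\operatorname{tr}W_j\le3P^\star$. A final run with $\varepsilon=\eta\operatorname{tr}W_j/3\le\eta P^\star$ proves the claim. The ratio $\tau/\varepsilon$ is $8$ in each preliminary run and $6/\eta$ in the final one. ∎

#### 3.1.2. Least-squares measurement tomography

Given probe states $\rho_1,\dots,\rho_M$, consider

$$
\mathcal F(X)=\sum_{l,m}\varphi_{lm}\big(\operatorname{tr}(\rho_mX_l)\big). \tag{24}
$$

Suppose that $0\le\varphi_{lm}''\le w_m$ on $\mathbb R$ and $|\varphi_{lm}'|\le w_m$ on $[0,1]$. Then $B=(\sum_mw_m\rho_m)^\sharp$ is admissible, with $\tau=2\sum_mw_m$.

Indeed, (A2) follows from $G_l=\sum_m\varphi'_{lm}\rho_m$. For (A1), write $D=\operatorname{Re}K$ as in Eq. (5), with $\sigma=B$. Cauchy–Schwarz gives

$$\sum_mw_m[\operatorname{tr}(\rho_mD)]^2\le\sum_mw_m\operatorname{tr}(\rho_mKK^\dagger)\le\|D\|_B^2 ,$$

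which bounds the Hessian of $\mathcal F$ as required.

For least squares, $\varphi_{lm}(p)=(p-\hat p_{lm})^2/(2M)$, where $\hat p_{lm}\in[0,1]$ is the observed frequency of outcome $l$ on probe $m$. Thus $w_m=1/M$ and $\tau=2$. Theorem 1 needs $O(\varepsilon^{-1/2}\ln(4Ld/\varepsilon))$ gradients for any set of probes and a detector of any rank.

#### 3.1.3. Maximum-likelihood measurement tomography

Let $f_{lm}=n_{lm}/n$, where $n_{lm}$ are the observed counts and $n$ is their total. The convex example of Ref. [1] is the negative log-likelihood

$$\mathcal F_{\rm ML}(\Pi)=-\sum_{l,m}f_{lm}\ln p_{lm},\qquad p_{lm}=\operatorname{tr}(\rho_m\Pi_l).$$

Terms with $f_{lm}=0$ are omitted throughout. The gradient is unbounded, but the singularity can be removed without changing the answer.

**Corollary 2.** *For $0<\varepsilon\le1/(6n)$, the conclusions of Theorem 1 hold for $\mathcal F_{\rm ML}$ with $\tau=8nM$.*

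*Proof.* Let $\Pi^\star$ minimize $\mathcal F_{\rm ML}$, with probabilities $p^\star_{lm}$. Its directional derivative toward the POVM whose $l$th element is $\mathbb I$ is nonnegative. This gives $\sum_mf_{lm}/p^\star_{lm}\le1$, and hence $p^\star_{lm}\ge f_{lm}$.

Define $\varphi_{lm}(p)=-f_{lm}\ln p$ for $p\ge f_{lm}/2$. Below that point, continue it by its second-order Taylor polynomial. Then $0\le\varphi_{lm}''\le4/f_{lm}\le4n$ everywhere, and $|\varphi_{lm}'|\le4$ on $[0,1]$. So Theorem 1 applies to the function $\mathcal F$ of Eq. (24), with $\tau=8nM$.

The convex function $\mathcal F$ equals $\mathcal F_{\rm ML}$ near $\Pi^\star$. Therefore $\Pi^\star$ also minimizes $\mathcal F$, and the two minima agree.

Suppose that the output $\Pi$ had some $p_{lm}<f_{lm}/2$, so that $p_{lm}<p^\star_{lm}/2$. Each term of $\mathcal D(\Pi,\Pi^\star)$ is nonnegative and grows as $p_{lm}$ moves away from $p^\star_{lm}$. Evaluating this term at $p^\star_{lm}/2$ gives

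$$\mathcal F(\Pi)-\mathcal F^\star\ge\mathcal D(\Pi,\Pi^\star)\ge f_{lm}\big(\ln2-\tfrac12\big)>\frac1{6n}.$$

This contradicts the choice of $\varepsilon$. Hence $\mathcal F_{\rm ML}(\Pi)=\mathcal F(\Pi)\le b+\varepsilon$. ∎

### 3.2. Nonconvex functions

Now let $\mathcal F$ be continuously differentiable near $\Omega$, without convexity. Assume that for all $\Pi,\Pi'\in\Omega$,

$$
\mathcal D(\Pi',\Pi)\le\frac\beta2\|\Pi'-\Pi\|_2^2,\qquad\Big\|\sum_lG_l(\Pi)^2\Big\|\le\beta^2 . \tag{25}
$$

Every function that is twice continuously differentiable near $\Omega$ satisfies this for some $\beta>0$. Put $\tau=\beta d$. We measure stationarity by

$$\omega(\Pi)=\max_{\Pi'\in\Omega}\langle G(\Pi),\Pi-\Pi'\rangle ,$$

which vanishes exactly when the first-order optimality conditions hold.

> **Algorithm 2: certified DG**
>
> **Input:** $\mathcal F$, $\beta$, $\varepsilon$ and any $\Pi\in\Omega$.
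>
> 1. Apply Theorem 2 to $C=\Pi-G(\Pi)/\beta$ with $\delta=\varepsilon/(2\tau)$, obtaining $\Pi'$.
> 2. If $\mathcal F(\Pi)-\mathcal F(\Pi')\le\varepsilon^2/(8\tau)$, return $\Pi$.
> 3. Replace $\Pi$ by $\Pi'$ and go to step 1.

**Theorem 3.** *For $0<\varepsilon\le\tau$, Algorithm 2 returns a POVM with $\omega(\Pi)\le\varepsilon$ within $1+12\tau^2/\varepsilon^2$ steps. Each step uses one gradient, one new function value and an expected $O(L\ln(2Ld\tau/\varepsilon))$ matrix operations.*

The descent argument below is the standard one for projected gradients. The new part is the bound on the cost of each step.

*Proof.* The block rows formed by $\Pi$ and by $G(\Pi)/\beta$ both have operator norm at most $1$. Theorem 2 therefore applies with $R\le3$, which gives the cost of a step.

On $\Omega$ we have $\|G\|_2\le\beta\sqrt d$, and the diameter of $\Omega$ is at most $\sqrt{2d}$. So both $\omega$ and $\max_\Omega\mathcal F-\mathcal F^\star$ are at most $\sqrt2\,\tau$.

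Let $m(V)=\langle G(\Pi),V-\Pi\rangle+\frac\beta2\|V-\Pi\|_2^2$, which equals $\frac\beta2\|V-C\|_2^2$ up to a constant. Move from $\Pi$ a fraction $\omega(\Pi)/(2\tau)\le1$ of the way toward the maximizer in the definition of $\omega$. This shows that $\min_\Omega m\le-\omega(\Pi)^2/(4\tau)$. By Eq. (25) and Theorem 2,

$$\mathcal F(\Pi')-\mathcal F(\Pi)\le m(\Pi')\le\min_\Omega m+\frac{\beta\delta^2}2\le-\frac{\omega(\Pi)^2}{4\tau}+\frac{\varepsilon^2}{8\tau}.$$

The stopping rule therefore implies $\omega(\Pi)\le\varepsilon$. Every step that does not stop lowers $\mathcal F$ by more than $\varepsilon^2/(8\tau)$, so there are at most $8\sqrt2\,\tau^2/\varepsilon^2$ such steps. ∎

Theorem 3 guarantees approximate stationarity, not global optimality. It also does not cover the self-characterization cost of Ref. [1] on all of $\Omega$, because that cost contains a pseudoinverse, which is discontinuous where the rank changes.

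## 4. Summary

Smooth convex functions of a quantum measurement can be minimized at the accelerated rate $\tilde O(\varepsilon^{-1/2})$, using $\tilde O(L)$ operations on $d\times d$ matrices per gradient. The output is an exact POVM with a certified error, and the number of gradients is optimal for deterministic methods up to one logarithm. The result rests on the growth inequality (12), which needs no nondegeneracy assumption. The same inequality gives a linearly convergent projection and a guarantee for nonconvex functions.

These are worst-case bounds in exact arithmetic, and we have not tested the algorithms numerically. Interior-point methods retain a better dependence on $\varepsilon$, at a higher polynomial cost in $d$. Natural next questions are whether the logarithms can be removed, whether the dependence on $n$ and $M$ in Corollary 2 can be reduced, and whether comparable bounds hold for quantum channels.
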